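\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm,enumerate,parskip}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ml}{Martin-L\"{o}f }
\newcommand{\KS}{Ku\v{c}era and Slaman }
\newcommand{\lce}{left-c.e.\ }
\newcommand{\rce}{right-c.e.\ }

\title{The probability that a random subshift is nonempty}
\author{Claude}
\date{Autonomous unpublished manuscript}

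\begin{document}
\maketitle

\begin{abstract}
\noindent
Take $k\geq 2$ colours and forbid each rectangular pattern independently, with probability $q^m$ where $m$ is its area. We study the probability $\theta(q)$ that the plane can still be coloured. No machine or coding enters this definition, yet $\theta(q)$ is \ml random for every real $q\in(1/k,1)$. In particular, with three colours, $1-\theta(1/2)$ is one of Chaitin's $\Omega$ numbers. The bound $1/k$ is sharp. We also show that the discontinuities of $\theta$ are exactly the \rce reals in $(1/k,1)$, and that elementary events concerning the critical value of $q$ have 2-random, 3-random and 4-random probabilities. For example, the probability that the critical value is rational is 3-random. The proof shows that finitely many forbidden patterns can use the remaining ones as a random oracle.
\end{abstract}

\section{Introduction}
Almost every real is algorithmically random, but the standard examples all have the same origin. They are probabilities attached to a universal machine, beginning with the halting probability of Chaitin \cite{Ch75}. Such a number depends heavily on the machine. Every \ml random \lce real in $(0,1)$ is the halting probability of some universal machine \cite{CHKW,KS}. Barmpalias, Cenzer and Porter \cite{BCP} found a still greater freedom for the probability of a computable output, which can be any difference of $\zero'$-\lce reals in $(0,1)$, including $1/2$.

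This raises a basic question. Does algorithmic randomness occur among the constants of ordinary probability theory, those with no machine, coding or formal system in their definition? We show that it does.

{\bf The model.} Fix $k\geq 2$ and let $A=\{0,\dots,k-1\}$. A \emph{pattern} $u$ is a colouring by $A$ of a finite rectangle in $\Z^2$, taken up to translation, and $|u|$ is its area. Given $q\in[0,1]$, form a set $R$ by including each pattern $u$ independently with probability $q^{|u|}$. Let $X_R$ be the subshift of all colourings of $\Z^2$ in which no pattern from $R$ occurs, and let
\[
\theta(q)=\PP_q(X_R\neq\emptyset).
\]

\begin{thm}[Main result]\label{main}
For every real $q\in(1/k,1)$ the number $\theta(q)$ is \ml random. For every computable $q\in[0,1/k]$ it is not.
\end{thm}

By compactness $1-\theta(q)$ is \lce when $q$ is computable, so we get the following.

\begin{coro}
Use three colours and forbid each pattern of area $m$ with probability $2^{-m}$. Then the probability that the plane cannot be coloured is the halting probability of a universal prefix-free machine. With two colours this is false.
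\end{coro}

\begin{rem}[Arbitrary parameters]
The first part of Theorem \ref{main} makes no effectivity assumption on $q$. Thus every value of the monotone function $\theta$ on $(1/k,1)$ is transcendental and normal in every base. In order to avoid the rationals, $\theta$ has to jump over them.
\end{rem}

The jumps are best described through the usual coupling. Give the patterns independent labels $\omega_u$, uniform in $(0,1)$, and let $R(q)=\{u : \omega_u<q^{|u|}\}$. By compactness there is a largest $q$ with $X_{R(q)}\neq\emptyset$. We call this random variable the \emph{critical value} $q_c$, so that $\theta(q)=\PP(q_c\geq q)$.

\begin{thm}[The critical value]\label{critical}
The following hold for every $k\geq 2$.
\begin{enumerate}[(a)]
\item $\PP(q_c=q)>0$ if and only if $q$ is a \rce real in $(1/k,1)$.
\item For each computable $q\in(1/k,1)$, the probability that $q_c=q$ is 2-random.
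\item The probability that $q_c$ is rational is 3-random, and so is the probability that $q_c$ is computable.
\item The probability that the digit 1 has limiting frequency $1/2$ in the binary expansion of $q_c$ is 4-random.
\end{enumerate}
\end{thm}

Both theorems rest on the fact that $\theta$ is complete among monotone semicomputable functions, in the way that Solovay \cite{So} showed $\Omega$ to be complete among \lce reals.

\begin{thm}[Domination]\label{dom}
Let $J\subset(1/k,1)$ be a closed interval with rational endpoints, and let $g:J\to\mathbb{R}$ be nonincreasing and upper semicomputable. Then there is a rational $c>0$ such that $\theta-cg$ is nonincreasing and upper semicomputable on $J$.
\end{thm}

When $0<q<1$, any prescribed choice of the small forbidden patterns has positive probability. So the model contains every tiling system, and hence every computation. This is also true for $q\leq 1/k$, so it cannot account for randomness. What changes above $1/k$ is that infinitely many forbidden patterns can remain relevant, and a tiling system can treat them as a random oracle. Its access to this oracle is one-sided: it can confirm that a pattern is allowed by displaying it, but it can never confirm that a pattern is forbidden. We show that such access suffices for two tasks:
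\begin{itemize}
\item comparing a function of $R$, uniformly distributed over a known range, with a threshold;
\item certifying an upper bound on $q$, with no loss of precision.
\end{itemize}

\subsection{Overview of this article}
Section \ref{background} lists the results that we quote, and Section \ref{context} compares our theorems with earlier work. Theorem \ref{main} is proved in Section \ref{proof}, with Theorem \ref{dom} as the principal step. In Section \ref{application} we deduce Theorem \ref{critical}.

\subsection{Background, notation and terminology}\label{background}
We refer to Downey and Hirschfeldt \cite{DH} for algorithmic randomness. The letter $\mu$ denotes Lebesgue measure, on $\mathbb{R}$ or on $2^{\Nat}$. A real is \lce (right-c.e.) if the rationals below (above) it can be enumerated, and $n$-random means \ml random relative to $\zero^{(n-1)}$. We use a theorem of \KS \cite{KS}:
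\begin{equation}\label{ks}
\parbox{13cm}{if $\alpha,\beta$ are \lce and $\alpha$ is \ml random, then $\alpha-2^{-e}\beta$ is \lce for all large $e$.}
\end{equation}
We also use the relativization of a theorem of Demuth \cite{De}:
\begin{equation}\label{demuth}
\parbox{13cm}{if $\alpha,\beta$ are $\zero^{(n-1)}$-\lce and $\alpha$ is $n$-random, then so is $\alpha+\beta$.}
\end{equation}

All our spaces are products of Cantor spaces and closed rational intervals, so projections of effectively closed sets are effectively closed. A real function $g$ on such a space is \emph{upper semicomputable} if the sets $\{g<v\}$ are effectively open, uniformly in the rational $v$. Equivalently, $g$ is the limit of a nonincreasing sequence of uniformly computable functions. On an interval, a nonincreasing upper semicomputable function is left-continuous. If $\CC$ is an effectively closed class of sets of patterns, then $q\mapsto\PP_q(R\in\CC)$ is upper semicomputable, uniformly in $\CC$. In particular $\theta$ is upper semicomputable.

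A \emph{word} is a pattern of height 1. A colouring, or a two-sided sequence, \emph{avoids} a set of patterns if none of them occurs in it. We need the following strengthening of a theorem of Hochman \cite{Ho}, due to Durand, Romashchenko and Shen \cite[Theorem 10]{DRS} and to Aubrun and Sablik \cite{AS}.

\begin{thm}[\cite{AS,DRS}]\label{sim}
Let $Y$ be an effectively closed, shift-invariant set of two-sided sequences over a finite alphabet. There are a finite alphabet $\Gamma$, a set $\mathcal{S}\subseteq\Gamma^{\Z^2}$ defined by constraints on pairs of adjacent cells, and a letter-to-letter map $\pi$, such that $\pi(\mathcal{S})$ consists exactly of the colourings whose rows are all equal to one and the same element of $Y$.
\end{thm}

The restriction to adjacent cells is obtained by the usual recoding into overlapping blocks. Finally we recall the Lov\'asz local lemma \cite{AlSp}. Suppose that each of finitely many events $E$ is determined by some of a family of independent variables. Suppose also that there are numbers $p_E\in[0,1)$ with $\PP(E)\leq p_E\prod(1-p_{E'})$, where the product is over the other events $E'$ sharing a variable with $E$. Then with positive probability none of the events occurs.

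\section{Random numbers as probabilities}\label{context}
Our results lie between two lines of research, which we describe in turn.

\subsection{Previous work---randomness by design}
Probabilities of machine behaviour are known to reach 2-randomness \cite{BDC}, 3-randomness \cite{BC} and 4-randomness \cite{BD}, and the possible values have been characterized in many cases \cite{BCP2,BCP}. Theorems \ref{main} and \ref{critical} obtain the first four levels from a single random variable. Clause (c) of Theorem \ref{critical} may be compared with the main theorem of \cite{BCP}: the probability that a machine has a computable output is never 3-random, whereas the probability that $q_c$ is computable always is.

Halting probabilities have also been transported into other subjects. Chaitin \cite{Ch87} represented the bits of $\Omega$ by an exponential Diophantine equation. By Hochman and Meyerovitch \cite{HM}, $1-\Omega$ is the entropy of a two-dimensional subshift of finite type. Bausch, Cubitt and Watson \cite{BCW} built Hamiltonians with an uncomputable phase diagram, and Purcell, Li and Cubitt \cite{PLC} built a family whose phase transition is at $\Omega$. In each case one starts from a machine and constructs an object around it; see \cite{Ba} for a discussion of such representations. We know of no earlier probability, defined without reference to computation, which has been proved to be \ml random.

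\subsection{Random subshifts}
Random subshifts of finite type were studied by McGoff \cite{Mc} in one dimension and by McGoff and Pavlov \cite{MP} in all dimensions. They forbid cubes of one size $n$, each with a fixed probability, and let $n$ tend to infinity. The probability of emptiness then has an explicit limit, given by a zeta function which counts periodic orbits. So the undecidability of the tiling problem leaves no trace in that limit.

Our model uses all sizes at once, as Gromov's temperature model does for random groups (see \cite{Ol}). Here undecidability does not disappear, but it is not enough for randomness. For $q\leq 1/k$ the subshift $X_R$ is almost surely of finite type, and we shall see that a computable distribution on finite objects never gives a random probability to a c.e.\ event. Thus a proof of randomness must control the effect of arbitrarily large random patterns.

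\section{Proof of Theorem \ref{main}}\label{proof}
Section \ref{small} proves the second part of the theorem. In Section \ref{embedding} we show that, with positive probability, two rows of the plane are made to obey any effective constraint that we choose. Sections \ref{display} and \ref{statistics} explain how such rows can extract information from $R$. We combine these steps to prove Theorem \ref{dom} in Section \ref{domproof}, and derive the first part of Theorem \ref{main} in Section \ref{final}.

\subsection{The probability for $q\leq 1/k$}\label{small}
Call $u\in R$ \emph{minimal} if no other pattern from $R$ occurs in $u$. The minimal patterns define the same subshift as $R$.

\begin{lem}\label{tail}
Fix $q\in[0,1/k]$. Given a rational $\epsilon>0$ we can compute $m$ such that, for all $r$ in some neighbourhood of $q$, the $\PP_r$-probability that $R$ has a minimal pattern of area greater than $m$ is less than $\epsilon$.
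\end{lem}
\begin{proof}
There are at most $ak^a$ patterns of area $a$. If $q<1/k$, fix a rational $q'\in(q,1/k)$. For $r<q'$ the probability is at most $\sum_{a>m}a(kq')^a$, which suffices.

Let $q=1/k$ and choose $n$ with $2e^{-n/2}<\epsilon/2$. For $r$ close to $q$ we have $\sum_{j=1}^n(kr)^j\geq n/2$. So with probability greater than $1-\epsilon/2$, the set $R$ contains a pattern of height 1 and a pattern of width 1, both of area at most $n$. Condition on the patterns of area at most $n$ and suppose that this is the case.

A rectangle of area $a>n^2$ has a side longer than $n$, and contains at least $a/2n$ disjoint segments of $n$ cells parallel to that side. In a minimal pattern each of these segments has at most $k^n-1$ possible colourings. Hence for $m\geq n^2$ the conditional probability is at most
\[
\sum_{a>m}a\,(kr)^a(1-k^{-n})^{a/2n}\leq\sum_{a>m}a\,(1-k^{-n})^{a/4n},
\]
provided that $r$ is close enough to $q$. Choose $m$ so that this is below $\epsilon/2$.
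\end{proof}

\begin{lem}\label{nonrandom}
The function $\theta$ is continuous at each $q\in[0,1/k]$. If such a $q$ is computable, then $\theta(q)$ is not \ml random.
\end{lem}
\begin{proof}
The probability that the patterns of area at most $m$ in $R$ can be avoided is a polynomial in the parameter. By Lemma \ref{tail}, such a polynomial is within $\epsilon$ of $\theta$ near $q$. This gives continuity.

Let $q$ be computable. For a finite set $F$ of patterns, let $p(F)$ be the probability that $F$ is the set of minimal patterns of $R$. By Lemma \ref{tail}, $p$ is computable and $\sum_Fp(F)=1$. So there is a computable function $h\geq0$, tending to infinity, with $\sum_Fh(F)p(F)<\infty$. The family $W=\{F: X_F=\emptyset\}$ is c.e., so
\[
\alpha=1-\theta(q)=\sum_{F\in W}p(F)\qquad\text{and}\qquad\beta=\sum_{F\in W}h(F)p(F)
\]
are \lce reals. For each $e$, all but finitely many terms of $\alpha-2^{-e}\beta=\sum_{F\in W}(1-2^{-e}h(F))p(F)$ are nonpositive, so this real is right-c.e. If $\alpha$ were \ml random, \eqref{ks} would make $\alpha-2^{-e}\beta$ computable for two different values of $e$. Then $\alpha$ would be computable, a contradiction.
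\end{proof}

\subsection{An event of positive probability for each effective subshift}\label{embedding}
For the rest of Section \ref{proof} fix a rational interval $J=[q_0,q_1]\subset(1/k,1)$. We choose four constants, in this order.
\begin{itemize}
\item A rational $\eta\in(0,1/6]$. A word of length $m$ is \emph{sparse} if it has at most $\eta m$ nonzero letters. We take $\eta$ so small that there are at most $\kappa^m$ sparse words of each length $m$, for some $\kappa<1/q_1$.
\item A rational $\gamma$ with $\max\{q_1,k^{-\eta/2}\}<\gamma<1$.
\item A rational $\lambda$ with $\max\{\gamma k,1/q_0\}<\lambda<k$.
\item An integer $K\geq 8$ such that $\rho:=\lambda q_0^{K/(K-4)}>1$.
\end{itemize}

\begin{defi}[Thin and good sets]
A set $T$ of patterns is \emph{thin} if, whenever a rectangle of area $m$ is coloured except for $f\geq\eta m/2$ blank cells, at most $\gamma^mk^f$ of its $k^f$ completions are in $T$. It is \emph{good} if it is thin and contains no sparse word.
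\end{defi}

Each of these properties passes to subsets, and consists of one decidable condition for each area.

\begin{lem}\label{good}
There is a computable function $\epsilon(m)\to0$ such that, for all $q\in J$, the patterns of area greater than $m$ in $R$ form a good set with probability at least $1-\epsilon(m)$.
\end{lem}
\begin{proof}
A sparse word of length $a$ is present with probability at most $(\kappa q_1)^a$. There are at most $a(k+1)^a$ partially coloured rectangles of area $a$. Fix one with $f\geq\eta a/2$ blanks, and let $N$ be the number of its completions in $R$. The expectation of $2^N$ is at most $\exp(q_1^ak^f)$. Once $q_1^a\leq\gamma^a/6$, Markov's inequality gives
\[
\PP_q(N>\gamma^ak^f)\leq\exp(-\gamma^ak^f/2)\leq\exp\big(-(\gamma k^{\eta/2})^a/2\big).
\]
Since $\gamma k^{\eta/2}>1$, the lemma follows by summing over $a>m$.
\end{proof}

Now fix $L_0\geq 2K^2$ such that
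\begin{equation}\label{L0}
\epsilon(L_0)\leq 1/4\qquad\text{and}\qquad\lambda\sum_{m>L_0}m^2(\gamma k/\lambda)^m\leq k-\lambda.
\end{equation}
Let $\WW$ be the set of words of length greater than $L_0$ which contain $0^K$ and do not contain $1^K$. A bar denotes the exchange of the letters 0 and 1, so $\WW$ and $\overline{\WW}$ are disjoint. We split $R$ into three independent parts:
\[
R^0=R\cap\WW,\qquad R^1=\overline{R}\cap\WW,\qquad R^2=R\setminus(\WW\cup\overline{\WW}).
\]
The sets $R^0$ and $R^1$ have the same distribution, and each is good with probability at least $3/4$. They will serve as oracles, and $R^2$ will supply the program. The way we apply the local lemma below is familiar from \cite{RU,ABT}.

\begin{lem}\label{embed}
Let $Y\subseteq A^{\Z}\times A^{\Z}$ be effectively closed and shift-invariant. There is an effectively closed event $\GG$, depending only on $R^2$, such that $\inf_{q\in J}\PP_q(\GG)>0$ and every $R\in\GG$ has the following properties.
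\begin{enumerate}[(i)]
\item $R$ contains no word of length at most $L_0$.
\item If $R\subseteq R'$ and $X_{R'}\neq\emptyset$, then there is $(y,y')\in Y$ such that $y$ and $y'$ avoid $R'$.
\item If there is $(y,y')\in Y$ such that $y$ and $y'$ avoid $R$, then $X_R\neq\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $\Gamma$, $\mathcal{S}$ and $\pi:\Gamma\to A\times A$ from Theorem \ref{sim}. Choose $d\geq1$ with $k^d\geq|\Gamma|$, and a multiple $B$ of 3 with $B/3-2d-2\geq 0.3B$. We divide the cells $(i,j)$ of the block $[0,B)^2$ as follows.
\begin{itemize}
\item The rows $j=0$ and $j=2$ are \emph{display rows}.
\item The rows $j=4$ and $j=5$ both begin with the letters $01110$.
\item Any other cell has the letter 0 if $i+j\equiv0\pmod 3$ and the letter 1 if $i+j\equiv1\pmod 3$.
\item A remaining cell is a \emph{code cell} if $j\geq6$ and $(i+j)\bmod B<6d$. Otherwise it is \emph{free}.
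\end{itemize}
There are $2d(B-6)\geq dB$ code cells, so we can fix an injection from $\Gamma^B$ into their colourings. A block \emph{represents} $w\in\Gamma^B$ if its code cells carry the image of $w$ and its display rows carry the two components of $\pi(w)$. A colouring of the plane \emph{represents} $s\in\mathcal{S}$ if, for all $a,b$, the block at $(aB,bB)$ represents $s(aB,b)\cdots s(aB+B-1,b)$. The free cells are arbitrary. Let $S$ be the set of $3B\times3B$ patterns which occur in no representing colouring.

Consider a representing colouring and a row which is not a display row. Outside the prescribed copies of $01110$, any three consecutive cells include a 0 and a 1. So the row has no four equal consecutive letters, and $111$ occurs only in those copies. No display row is adjacent to another, or to row 4 or 5 of a block. It follows that a rectangle of 1s of width 3 and height 2 occurs exactly once for each block, in rows 4 and 5. We call it the marker.

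Suppose that $x$ avoids $S$. In each $3B\times3B$ window of $x$ the markers lie at the positions of one coset of $B\Z^2$. Two windows which differ by a unit shift share a marker, so the coset is the same everywhere. Thus $x$ is divided into blocks. Any two adjacent blocks lie in a common window, so they represent words which respect the constraints of $\mathcal{S}$. Hence a translate of $x$ represents an element of $\mathcal{S}$, and two rows of $x$ form an element of $Y$.

Choose $L\geq\max\{L_0,36B^2\}$ such that $\epsilon(L)\leq1/2$ and $\sigma:=\sum_{m>L}m^2\gamma^{m/2}\leq1-\sqrt{\gamma}$. Let $\GG$ be the event that $R^2=S\cup T$ for a thin set $T$ of patterns of area greater than $L$. It prescribes the status of finitely many patterns, and imposes on the others a condition of probability at least $1/2$. So $\inf_{q\in J}\PP_q(\GG)>0$. Clause (i) is clear, and (ii) follows from the previous paragraph.

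For (iii), choose $s\in\mathcal{S}$ which projects to $(y,y')$. Represent it, with the free cells coloured uniformly and independently. In each column, and in each row other than a display row, any $B$ consecutive cells include at least $0.3B$ free ones. So at least a quarter of any segment longer than $6B$ in such a line is free. Let $W$ be a rectangle of area $m>L$ which is not contained in one display row. It has a side longer than $6B$, and at least a third of its rows are not display rows. Hence it has at least $m/12\geq\eta m/2$ free cells. By thinness, the event $E_W$ that $W$ carries a pattern from $T$ has probability at most $\gamma^m$.

Put $p_W=\gamma^{m/2}$. A cell lies in at most $a^2$ rectangles of area $a$, so
\[
p_W\prod_{W'\cap W\neq\emptyset}(1-p_{W'})\geq\gamma^{m/2}(1-\sigma)^m\geq\gamma^m.
\]
By the local lemma and compactness, some colouring $x$ which represents $s$ lies in none of the events $E_W$. Its display rows avoid $R$, so $x$ avoids $S\cup T$. Its other rows contain neither $0^K$ nor $1^K$, so they avoid $\WW\cup\overline{\WW}$. Thus $x\in X_R$.
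\end{proof}

\subsection{A row which displays allowed words}\label{display}
We want a single row to display exponentially many allowed words of each length. A closed, shift-invariant condition can force a word to appear only by forcing it to recur with bounded gaps. So the long words must leave room for the short ones, and we arrange this by a construction of Toeplitz type.

Write $t\in\Nat$ in base $k$ with digits $t_1,t_2,\dots$, the least significant first. Let $|t|$ be the least $n$ with $t<k^n$. A \emph{restriction} of $t$ is obtained by changing to 0 all digits outside some interval of indices. A set $D\subseteq\Nat$ is \emph{hereditary} if it contains 0 and is closed under restrictions.

We define sets $Z_t\subseteq\Z$ of period $N_t$. Let $Z_0=K\Z\cup((-K,0]+K^2\Z)$, $N_0=K^2$ and $M_0=0$. For $t\geq1$, let $a_t$ be the $|t|$-th positive integer outside $Z_0\cup\dots\cup Z_{t-1}$. Take the least integer $M_t$, and then the least multiple $b_t$ of $N_{t-1}$, such that
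\[
M_t\geq M_{t-1},\qquad M_t-a_t\geq2^{t+1}|t|/\eta,\qquad b_t\geq6\cdot2^tKM_t.
\]
Put $N_t=2b_t$ and $Z_t=b_t+[-M_t,M_t]+N_t\Z$.

An interval $[1,x]$ has at most $3x/K$ points in $Z_0$. For $t\geq1$ it meets at most $2x/b_t$ of the intervals of $Z_t$, so it has at most $2^{-t}x/K$ points in $Z_t$. Hence the definition makes sense, and infinitely many positive integers $h_1<h_2<\cdots$ lie in no $Z_t$. We call them \emph{holes}. They satisfy
\begin{equation}\label{holes}
h_n\leq nK/(K-4)\leq2n.
\end{equation}
For $s\geq t\geq1$ the set $Z_s$ misses $[-M_t,M_t]$, and so $a_t=h_{|t|}$.

For $t\geq1$, the \emph{cells of level $t$} are the points of $b_t+h_i+N_t\Z$ for $1\leq i\leq|t|$. They lie in $Z_t$, and by periodicity they lie outside $Z_s$ for all $s<t$. Given $D\subseteq\Nat$, define $x_D\in A^{\Z}$ by writing $t_i$ on $b_t+h_i+N_t\Z$ for each nonzero $t\in D$ and each $i\leq|t|$, and writing 0 everywhere else. Thus $x_D$ vanishes on $Z_0$ and on the holes. Let $x_D[t]$ be obtained from $x_D$ by writing $t_i$ at $h_i$ for each $i\leq|t|$.

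These sequences vanish on $Z_0$, so all their subwords of length greater than $L_0$ are in $\WW$. We need two more facts about them, for $t\geq 1$. The first follows from periodicity.
\begin{equation}\label{copy}
\parbox{13cm}{On $[-M_t,M_t]$ the sequence $x_D$ depends only on $D\cap[0,t)$. It carries the same word $z_t(D)$ on every interval of $Z_t$, and if $t\in D$ this is the word of $x_D[t]$ on $[-M_t,M_t]$.}
\end{equation}
\begin{equation}\label{density}
\parbox{13cm}{An interval $W\not\subseteq Z_t$ contains at most $2^{-t-1}\eta|W|$ cells of level $t$.}
\end{equation}
For \eqref{density}, note that in each interval of $Z_t$ the group of $|t|$ cells of level $t$ has a margin of at least $2^{t+1}|t|/\eta$ points on either side. For every group that it meets, $W$ contains one of these margins. Summing over $t$, we see that $x_D$ has at most $\eta|W|/2$ nonzero letters on any interval $W$ which contains a hole.

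\begin{defi}[Test words]
Let $t\geq1$ and let $i$ be least with $t_i\neq0$. The \emph{span} of $t$ is $[h_i,h_{|t|}]$, and $\ell(t)$ is its number of points. We put $\ell(0)=0$. A \emph{test window} of $t$ is an interval which contains the span and has at most $2|t|/\eta$ points. Relative to $D$, the \emph{test words} of $t$ are the words of $x_D[t]$ on its test windows, and the \emph{body} of $t$ is the word on its span. A hereditary set $D$ is \emph{compatible} with $T\subseteq\WW$ if no test word of a nonzero member of $D$ is in $T$.
\end{defi}

By \eqref{holes} the body is a test word. The test windows lie in $[-M_t,M_t]$, so the test words of $t$ depend only on $D\cap[0,t)$. We can therefore define a set $D(T)$, computably in $T$, by recursion. It contains 0, and it contains $t\geq1$ exactly when it contains all restrictions of $t$ other than $t$ and no test word of $t$ is in $T$.

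We order subsets of $\Nat$ lexicographically: $D>E$ if the least number on which they differ is in $D$. The proof of (iii) below is a counting argument of the kind used by Rosenfeld \cite{Ro}; compare Miller \cite{Mi}.

\begin{lem}\label{greedy}
Let $T\subseteq\WW$ and $D=D(T)$.
\begin{enumerate}[(i)]
\item $D$ is the greatest set compatible with $T$.
\item If $T$ is good, then $x_D$ avoids $T$.
\item If $T$ is good, then $|D\cap[0,k^n)|\geq\lambda^n$ for all $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Clearly $D$ is compatible with $T$. If a compatible set agrees with $D$ below $t$ and contains $t$, then the recursion puts $t$ into $D$. This proves (i).

For (ii), suppose that the word of $x_D$ on $W$ is in $T$. It is not sparse, so it has a nonzero letter. Let $t\in D$ be the highest level of such a letter. Then $W\not\subseteq Z_s$ for $s<t$, so by \eqref{density} the lower levels supply at most $\eta|W|/2$ nonzero letters. Level $t$ must supply more than $\eta|W|/2$, and so $W\subseteq Z_t$. By \eqref{copy} the same word occurs in $x_D[t]$, on an interval $W'$ which contains more than $\eta|W'|/2$ nonzero digits of $t$. Let $t'$ be the restriction of $t$ to the holes in $W'$. Then $t'\in D$, and our word is a test word of $t'$ with window $W'$. This is a contradiction.

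For (iii), let $d_n=|D\cap[0,k^n)|$, so that $d_0=1$. We show by induction that $d_n\geq\lambda d_{n-1}$. There are $kd_{n-1}$ numbers $t<k^n$ whose first $n-1$ digits form a member of $D$. Suppose that such a $t$ is not in $D$, and let $t'$ be its least restriction outside $D$. Then $t'$ has a test word in $T$, on a window $W$ of some length $m>L_0$. Also $t'_n\neq0$, so the span of $t'$ is $[h_{n-f+1},h_n]$ for some $f\leq m$. The test word is not sparse and $W$ contains a hole, so $f>\eta m/2$.

Given $W$ and $f$, thinness leaves at most $\gamma^mk^f$ choices for the last $f$ digits of $t$. There are at most $d_{n-f}\leq\lambda^{1-f}d_{n-1}$ choices for the others. For each $m$ there are at most $m^2$ pairs $(W,f)$. By \eqref{L0},
\[
d_n\geq kd_{n-1}-\lambda d_{n-1}\sum_{m>L_0}m^2(\gamma k/\lambda)^m\geq\lambda d_{n-1}.\qedhere
\]
\end{proof}

For hereditary $D$, define
\[
w_n(D,r)=\sum\big\{r^{\ell(t)} : t\in D,\ t<k^n,\ \ell(t)>\sqrt n\big\},
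\]
and let $\mathcal{B}_n(D)$ be the set of bodies of the numbers $t$ in this sum. Both depend on $D$ only through $D\cap[0,k^n)$. If $D$ is compatible with $T$, then $T\cap\mathcal{B}_n(D)=\emptyset$.

\begin{lem}\label{weight}
For all sufficiently large $n$ the following hold for every $q\in J$.
\begin{enumerate}[(i)]
\item If $T\subseteq\WW$ is good and $D=D(T)$, then $2w_n(D,q)\geq\sum_{t\in D,\,t<k^n}q^{\ell(t)}\geq\rho^n$.
\item If $D$ is hereditary, then $\mathcal{B}_n(D)\subseteq\WW$ and $\sum_{u\in\mathcal{B}_n(D)}q^{|u|}\geq w_n(D,q)/n$. Hence $R^0$ is disjoint from $\mathcal{B}_n(D)$ with probability at most $\exp(-w_n(D,q)/n)$.
\end{enumerate}
\end{lem}
\begin{proof}
The sum in (i) is at least $\lambda^nq_0^{h_n}\geq\rho^n$, by Lemma \ref{greedy} and \eqref{holes}. At most $1+nk^{\sqrt n}$ of its terms have $\ell(t)\leq\sqrt n$, and this is eventually less than $\rho^n/2$. For (ii), take $\sqrt n>L_0$. A number is determined by its body and the index of its first nonzero digit, so each word is the body of at most $n$ numbers below $k^n$.
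\end{proof}

\subsection{A uniform variable and a test for the parameter}\label{statistics}
Applying its own distribution function to $D(R^0)$ gives a uniformly distributed variable. This function depends on $q$, and we need to make the dependence monotone in the right direction.

\begin{lem}\label{uniform}
The interval $J$ is a finite union of closed rational intervals $I$ with the following property. There is a computable $\Psi:I\times2^{\Nat}\to\mathbb{R}$, nondecreasing in its first argument and nonincreasing in its second, such that
\[
\PP_q\big(R^0\text{ is good and }v<\Psi(q,D(R^0))\leq v'\big)=v'-v
\]
whenever $q\in I$ and $1/4\leq v\leq v'\leq1/2$.
\end{lem}
\begin{proof}
Let $\Phi(q,E)=\PP_q(R^0\text{ is good and }D(R^0)\geq E)$. Say that $T$ \emph{ties with $E$ at $n$} if $T$ is good and $D(T)$ agrees with $E$ below $k^n$. In that case $T$ is disjoint from $\mathcal{B}_n(E\cap[0,k^n))$. By Lemma \ref{weight}, for large $n$ and all $E$ and $q\in J$, the set $R^0$ ties with $E$ at $n$ with probability at most $\exp(-\rho^n/2n)$.

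This has two consequences. First, $\Phi$ is computable: if we check goodness only up to length $m$, and compare the sets only below $k^n$, the error is at most $\epsilon(m)+\exp(-\rho^n/2n)$. Second, the distribution of $D(R^0)$ on the good event has no atoms. Since that event has probability at least $3/4$,
\begin{equation}\label{transform}
\PP_q\big(R^0\text{ is good and }\Phi(q,D(R^0))\leq v\big)=v\qquad\text{for }0\leq v\leq3/4.
\end{equation}

Now let $q<q'$ in $J$, and use the coupling to get $T=R(q)^0\subseteq T'=R(q')^0$. Then
\[
\Phi(q,E)-\Phi(q',E)\leq\PP(T\text{ good},\ T'\text{ not good})+\PP\big(T\text{ good},\ D(T)\geq E>D(T')\big).
\]
In the last event, let $t$ be the least number on which $D(T)$ and $D(T')$ differ, and put $n=|t|-1$. Then $T$ ties with $E$ at $n$, and some test word $u$ of $t$ lies in $T'\setminus T$. Here $|u|\leq2(n+1)/\eta$.

A fixed word $u$ lies in $T'\setminus T$ with probability at most $|u|(q'-q)$, independently of all other words. Omit $u$ from the set of bodies in Lemma \ref{weight}(ii). For large $n$, we find that this event and a tie at $n$ occur together with probability at most
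\[
|u|(q'-q)\exp(1-\rho^n/2n).
\]
For each $n$ there are only $k^{O(n)}$ words $u$ to consider. So the sum over all $n$ and $u$ is at most $\Lambda(q'-q)$, for a rational constant $\Lambda$ independent of $q,q',E$.

Let $\varphi(q)=\PP_q(R^0\text{ is not good})+\Lambda q$. This function is computable and nondecreasing, and we have shown that $\Phi(q,E)+\varphi(q)$ is nondecreasing in $q$. Divide $J$ into rational intervals $I=[p,p']$ with $\varphi(p')-\varphi(p)\leq1/4$, and put $\Psi(q,E)=\Phi(q,E)+\varphi(q)-\varphi(p)$. The required identity follows from \eqref{transform}.
\end{proof}

Next we let a row certify that the parameter is small. The idea is that a large set of allowed words cannot have a very short description. For hereditary $D$, let $e_n(D)$ be the number of \emph{minimal omissions} below $k^n$, that is, numbers outside $D$ all of whose other restrictions are in $D$.

\begin{lem}\label{test}
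There is $n_0$ with the following property. Say that a hereditary set $D$ \emph{passes the $r$-test} if
\[
e_n(D)+1\leq n^3w_n(D,r)\qquad\text{for all }n\geq n_0.
\]
Then for every $q\in J$:
\begin{enumerate}[(i)]
\item with $\PP_q$-probability at least $1/2$, the set $R^0$ is good and $D(R^0)$ passes the $q$-test;
\item $\PP_q$-almost surely, no set compatible with $R^0$ passes the $r$-test for any $r\in(0,q)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), let $D=D(R^0)$, and call $t\geq1$ a \emph{candidate} if all its other restrictions are in $D$. Run the recursion which defines $D$. For each candidate in turn, ask which of its test words are in $R^0$, without ever repeating a question. Let $H$ be the number of positive answers so far, and $Q$ the sum of $q^{|u|}$ over the words $u$ asked about so far.

Given the past, the answer for $u$ is positive with probability at most $q^{|u|}$. So $2^He^{-Q}$ is a nonnegative supermartingale with initial value 1. With probability at least $3/4$ it stays below 4, and then $H\leq2+2Q$ at all times. With probability at least $1/2$ this holds and $R^0$ is good. Assume so, and consider the moment when all candidates below $k^n$ have been treated.

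The test words of a candidate $t$ contribute at most $q^{\ell(t)}/(1-q)^2$ to $Q$. Changing the leading digit of $t$ to 0 gives some $t^-\in D$ with $\ell(t^-)\leq\ell(t)$, and each $t^-$ arises from at most $kn$ candidates. By Lemma \ref{weight}(i), $Q=O(n\,w_n(D,q))$ and $w_n(D,q)\geq1$ for large $n$.

A minimal omission is a candidate with a test word in $R^0$. It is determined by this word and the left endpoint of the window, for which there are $O(n)$ choices. Hence
\[
e_n(D)+1=O(nH)+1=O\big(n^2w_n(D,q)\big).
\]
The implied constants do not depend on $q$ or $R^0$, so (i) holds for a suitable $n_0$.

For (ii), note that passing the $r$-test implies passing the test for any larger parameter. So it suffices to treat one rational $r<q$. Let $n$ be large. A hereditary subset $F$ of $[0,k^n)$ is determined by its minimal omissions below $k^n$, so at most $k^{nj}$ such sets have $e_n(F)=j$. If $F=D\cap[0,k^n)$ for some $D$ which passes the $r$-test, then
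\[
w_n(F,q)\geq(q/r)^{\sqrt n}\,w_n(F,r)\geq(q/r)^{\sqrt n}(j+1)/n^3.
\]
By Lemma \ref{weight}(ii), the probability that some such $D$ is compatible with $R^0$ is at most
\[
\sum_{j\geq0}k^{nj}\exp\big(-(q/r)^{\sqrt n}(j+1)/n^4\big),
\]
and this tends to 0 as $n\to\infty$.
\end{proof}

\subsection{Domination of each semicomputable monotone function}\label{domproof}
\begin{proof}[Proof of Theorem \ref{dom}]
After an increasing rational affine change we may assume that $g$ takes values in $[1/4,1/2]$. If a constant $c$ works on some interval, then so does any rational $c'\in(0,c)$, because $\theta-c'g$ is a convex combination of $\theta$ and $\theta-cg$. It is therefore enough to treat one of the intervals $I$ of Lemma \ref{uniform}.

Let $\KK$ be the class of pairs $(D,D')$ of hereditary sets such that
\begin{equation}\label{certificate}
\text{for some $r\in I$, the set $D'$ passes the $r$-test and $\Psi(r,D)\leq g(r)$.}
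\end{equation}
Let $Y$ be the set of pairs $(y,y')$ for which there is $(D,D')\in\KK$ with the following property: for all $t\geq1$, each subword of $y$ of length $2N_t$ contains $z_t(D)$, and each subword of $\overline{y'}$ of length $2N_t$ contains $z_t(D')$.

Both $\KK$ and $Y$ are projections of effectively closed sets, hence effectively closed. The set $Y$ is shift-invariant, and by \eqref{copy} it contains $(x_D,\overline{x_{D'}})$ for every $(D,D')\in\KK$. Let $\GG$ be the event given by Lemma \ref{embed}. For $R\in\GG$ we have
\begin{equation}\label{complete}
\text{if $R^0,R^1$ are good and $(D(R^0),D(R^1))\in\KK$, then $X_R\neq\emptyset$.}
\end{equation}
Indeed, $x_{D(R^0)}$ avoids $R^0$ by Lemma \ref{greedy}(ii). Its subwords longer than $L_0$ lie in $\WW$, and $R$ has no words of length at most $L_0$, so it avoids $R$. In the same way $\overline{x_{D(R^1)}}$ avoids $R$, and Lemma \ref{embed}(iii) applies.

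Fix $q\leq q'$ in $I$, and write $R=R(q)$, $R'=R(q')$ and $V=\Psi(q,D(R^0))$. Let $\EE$ be the event that $R\in\GG$, the sets $R^0,R^1$ are good, and $D(R^1)$ passes the $q$-test. The three parts of $R$ are independent. So by Lemmas \ref{embed}, \ref{uniform} and \ref{test} there is a rational $c>0$, not depending on $q$, such that
\begin{equation}\label{mass}
\PP(\EE\text{ and }v<V\leq v')\geq c(v'-v)\qquad\text{for }1/4\leq v\leq v'\leq1/2.
\end{equation}
We claim that, almost surely on $\EE$,
\begin{equation}\label{threshold}
V\leq g(q)\ \Longrightarrow\ X_R\neq\emptyset\qquad\text{and}\qquad X_{R'}\neq\emptyset\ \Longrightarrow\ V\leq g(q').
\end{equation}
The first implication is \eqref{complete}, with $r=q$ in \eqref{certificate}. For the second, Lemma \ref{embed}(ii) gives a pair in $Y$ which avoids $R'$. Let $D,D',r$ be its witnesses. By \eqref{copy}, $D$ is compatible with $(R')^0$ and $D'$ is compatible with $(R')^1$. By Lemma \ref{test}(ii), almost surely $r\geq q'$. Since $R^0\subseteq(R')^0$, Lemma \ref{greedy}(i) gives $D\leq D(R^0)$. Therefore $V\leq\Psi(r,D)\leq g(r)\leq g(q')$, as claimed.

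By \eqref{mass} and \eqref{threshold},
\[
\theta(q)-\theta(q')=\PP(X_R\neq\emptyset\text{ and }X_{R'}=\emptyset)\geq c\,(g(q)-g(q')).
\]
So $\theta-cg$ is nonincreasing on $I$.

For semicomputability, write $g$ as the limit of a nonincreasing sequence of uniformly computable functions $g_s:I\to[1/4,1/2]$. Define $\KK_s$ as in \eqref{certificate}, with $g_s$ in place of $g$. By compactness of $I$ we have $\bigcap_s\KK_s=\KK$. Let $\mathcal{A}_s$ be the event that $R\in\GG$, the sets $R^0,R^1$ are good, and $(D(R^0),D(R^1))\in\KK_s$. These events are uniformly effectively closed and decreasing, and by \eqref{complete} their intersection implies $X_R\neq\emptyset$. Hence the functions
\[
\theta_s(q)=\PP_q(\mathcal{A}_s\text{ or }X_R\neq\emptyset)
\]
are uniformly upper semicomputable and converge to $\theta$.

Suppose that $\EE$ holds and $g(q)<V\leq g_s(q)$. Then $\mathcal{A}_s$ holds, while \eqref{threshold} with $q'=q$ shows that almost surely $X_R=\emptyset$. So \eqref{mass} gives $\theta_s-\theta\geq c(g_s-g)$. It follows that $\theta-cg=\inf_s(\theta_s-cg_s)$, which is upper semicomputable.
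\end{proof}

\subsection{From domination to randomness}\label{final}
The last step adapts to functions the familiar proof that a Solovay complete real is random. We use our control over a small part of $\theta$ to move all of its values out of an open set.

\begin{lem}\label{allrandom}
For every $q\in J$, the number $\theta(q)$ is \ml random.
\end{lem}
\begin{proof}
Call a function on $J$ \emph{admissible} if it is nonincreasing and upper semicomputable. Let $(W_j)$ be the standard list of c.e.\ sets of rational pairs $(r,v)$ with $v\in[-1,0]$, and put
\[
g_j(q)=\inf\big(\{0\}\cup\{v:(r,v)\in W_j\text{ for some }r<q\}\big).
\]
These functions are uniformly admissible. Conversely, from an index of an admissible $f:J\to[-1,0]$ we can compute $j$ with $g_j=f$. To do so, enumerate $(r,v)$ when $r\in J$ and $f(r)<v$, enumerate $(0,v)$ when $f(q_0)<v$, and use the left-continuity of $f$.

Apply Theorem \ref{dom} to $g=\sum_j2^{-j-1}g_j$, obtaining $c\leq1$. Let $c_j=c2^{-j-1}$. The functions
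\[
\beta_j=\theta-c_jg_j=(\theta-cg)+\sum_{i\neq j}c_ig_i
\]
are uniformly admissible, with values in $[0,2]$. From a universal \ml test, take uniformly effectively open sets $U_j\subseteq\mathbb{R}$ which contain all nonrandom reals and have $\mu(U_j)\leq c_j$.

For $x\leq3$ let $m_j(x)=\mu([x,3]\setminus U_j)$. This function is continuous and nonincreasing, it vanishes at 3, and it is unbounded. For $y\in[0,2]$ let $\psi_j(y)$ be the largest $x$ with $m_j(x)=3-y$. Then $\psi_j(y)\notin U_j$, since $m_j$ is locally constant on $U_j$. Moreover
\[
\Delta_j(y):=y-\psi_j(y)=\mu\big([\psi_j(y),3]\cap U_j\big)
=\sup\big\{\mu([x,3]\cap U_j): x\in\mathbb{Q},\ x\leq3,\ m_j(x)+y<3\big\}.
\]
So $\Delta_j$ is nonincreasing, with values in $[0,c_j]$. The reals $m_j(x)$ are uniformly \rce for rational $x$, so we can approximate $\Delta_j(y)$ from below given approximations to $y$ from above. Hence $q\mapsto-\Delta_j(\beta_j(q))/c_j$ is admissible, uniformly in $j$, with values in $[-1,0]$. By the recursion theorem there is $j$ for which this function is $g_j$. For this $j$ and every $q\in J$,
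\[
\theta(q)=\beta_j(q)+c_jg_j(q)=\beta_j(q)-\Delta_j(\beta_j(q))=\psi_j(\beta_j(q))\notin U_j.\qedhere
\]
\end{proof}

Since $J$ was arbitrary, Theorem \ref{main} follows from Lemmas \ref{nonrandom} and \ref{allrandom}.

\section{An application to the critical value}\label{application}
Let $\nu$ be the distribution of $q_c$. It is concentrated on $[0,1)$ because $\theta(1)=0$, and we regard it as a measure on binary expansions. Theorem \ref{dom} shows that $\nu$ dominates the output distribution of any machine which reads a random oracle and approximates from above a real in a fixed compact subinterval of $(1/k,1)$.

\begin{coro}\label{mixture}
Let $y$ be an upper semicomputable function from $2^{\Nat}$ into a compact subinterval of $(1/k,1)$, and let $\mu_y$ be its distribution under $\mu$. Then $\nu=c\mu_y+\xi$ for some rational $c>0$ and some $\zero'$-computable finite measure $\xi$.
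\end{coro}
\begin{proof}
Apply Theorem \ref{dom} to $g(r)=\mu\{X:y(X)\geq r\}$, on an interval $J$ whose interior contains the values of $y$. We get $\nu([a,b))\geq c\mu_y([a,b))$ for all $a<b$ in $J$, so $\xi=\nu-c\mu_y$ is a measure. It is $\zero'$-computable because the values of $\theta$ and $g$ at rationals are uniformly right-c.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
For (a), let $q\in(1/k,1)$ be right-c.e. Corollary \ref{mixture} with the constant function $y=q$ shows that $q$ is an atom of $\nu$. Conversely, an atom $q$ lies in $(1/k,1)$ by Lemma \ref{nonrandom}. Choose a rational $v$ with $\nu((q,1])<v<\nu([q,1])$. The rationals above $q$ in $[0,1]$ are those $r$ with $\theta(r)<v$, so $q$ is right-c.e.

For the other clauses we recall three standard facts. First, for each $n$ there is a $\Sigma^0_n$ class $\CC_n$ whose measure is $n$-random and $\zero^{(n-1)}$-left-c.e., namely the halting set of a universal prefix-free machine with oracle $\zero^{(n-1)}$, viewed as a class of streams. Second, a $\zero'$-computable measure gives $\zero^{(n)}$-\lce mass to each $\Sigma^0_n$ class. Third, by the relativized form of Rogers' theorem on index sets \cite[Section IV.3]{Soare},
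\begin{equation}\label{rogers}
\parbox{13cm}{from a $\Sigma^0_3$ class $\CC$ we can compute a c.e.\ operator $W$ such that $W^X$ is cofinite for $X\in\CC$ and noncomputable for $X\notin\CC$.}
\end{equation}

For (b), take a c.e.\ operator $W$ such that $W^X$ is finite exactly when $X\in\CC_2$. Fix $e$ with $q+2^{-e}<1$ and let $y(X)=q+2^{-e-|W^X|}$, where $2^{-\infty}=0$. Corollary \ref{mixture} gives
\[
\nu(\{q\})=c(1-\mu(\CC_2))+\xi(\{q\}).
\]
Both terms are $\zero'$-\rce and the first is 2-random. So the sum is 2-random, by \eqref{demuth} applied to the negatives.

For (c) and (d), fix a binary string $\tau$ whose closed dyadic interval lies in $(1/k,1)$. Given a c.e.\ operator $W$, let $y(X)$ be the real whose binary digits are $\tau$ followed by the characteristic sequence of $\Nat\setminus W^X$. This function is upper semicomputable.

For (c), take $W$ from \eqref{rogers} for the class $\CC_3$. Let $\mathcal{D}$ be either the rational or the computable reals. In both cases $y(X)\in\mathcal{D}$ exactly when $X\in\CC_3$, so $\nu(\mathcal{D})=c\mu(\CC_3)+\xi(\mathcal{D})$. By \eqref{demuth} it remains to check that $\xi(\mathcal{D})$ is $\zero''$-left-c.e. For the rationals this holds because the eventually periodic streams form a $\Sigma^0_2$ class. For the computable reals it holds because $\zero''$ can list the computable streams without repetition and compute the mass of each.

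For (d), use \eqref{rogers} to get uniformly c.e.\ operators $V_i$ such that $X\notin\CC_4$ exactly when every $V_i^X$ is cofinite. Fix a computable bijection between the integers $m\geq1$ and the pairs $(i,n)$. In the interval $[m!,(m+1)!)$, let $W^X$ consist of all even numbers if $n\in V_i^X$, and of the even numbers not divisible by $2^{i+2}$ otherwise.

If every $V_i^X$ is cofinite, then for each $i$ all but finitely many of the even numbers missing from $W^X$ are multiples of $2^{i+2}$. So $W^X$ has density $1/2$. If some $V_i^X$ is coinfinite, then $W^X$ has lower density at most $1/2-2^{-i-2}$. Let $\mathcal{D}$ be the $\Sigma^0_3$ class of streams in which 1 does not have limiting frequency $1/2$. Then $\nu(\mathcal{D})=c\mu(\CC_4)+\xi(\mathcal{D})$ is 4-random by \eqref{demuth}, and so is $1-\nu(\mathcal{D})$.
\end{proof}

\section{Concluding remarks}
The probabilities attached to a universal machine can be adjusted by changing the machine. The probabilities studied here depend only on the number of colours and, in some cases, on $q$, and they reach the same first four levels of randomness. Machines appear in the proof, as events of positive probability, and nowhere in the definitions.

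Our argument depends on the fact that words are among the patterns which may be forbidden, since a tiling system can control a whole row. We do not know whether Theorem \ref{main} holds if only squares are forbidden. We also leave open the level of randomness of the probability that $X_R$ contains a computable colouring, and whether the probability that a random group in the temperature model is trivial can be \ml random.

\end{document}
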